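\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{algo}{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\title{A Positive Proportion of Non-periodic Square Roots for $p$-adic Continued Fraction Algorithms That Terminate on the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $p$-adic continued fraction algorithm is expected to converge, to terminate on the rationals and to be periodic on quadratic irrationals. For the known algorithms that read only $p$-adic digits and terminate on the rationals, experiments suggest that most square roots of integers are not periodic. We prove that a positive proportion of square roots are not periodic for two algorithms of this kind. The first, for any prime $p\geq5$, uses a floor function that agrees with Browkin's on an arbitrarily large ball. The second, for $p\geq11$, is Schneider's algorithm with Browkin's digits. For the second algorithm we also show that Lagrange's Theorem fails for every odd $p$ in every imaginary quadratic subfield of $\Q_p$. The method gives explicit examples, such as $\sqrt{69}\in\Q_{13}$ and $16+4\sqrt{-2}\in\Q_3$. It does not apply to Browkin's unmodified algorithm.
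\end{abstract}

\section{Introduction}
A real number has a finite continued fraction exactly when it is rational. By the theorems of Euler and Lagrange, it has an ultimately periodic one exactly when it is a quadratic irrational. Much of the work on $p$-adic continued fractions asks which of these properties survive in $\Q_p$. The algorithms of Schneider \cite{Sch} and Ruban \cite{Rub} use the digits $0,\dots,p-1$, and they lose both properties. Non-periodic quadratic irrationals were found by de Weger \cite{dW} for the first and by Ooto \cite{Oot} for the second, and criteria for periodicity are given in \cite{Til} and \cite{CVZ}. These results rely on the positivity of the partial quotients, which is also what prevents negative rationals from having finite expansions.

Browkin \cite{Br1,Br2} recovered finiteness by taking digits of both signs. The positivity argument is then lost, and periodicity becomes much harder to study. Romeo \cite{Rom2} noted in 2024 that no quadratic irrational had been proved non-periodic for an algorithm of Browkin's type, and Barbero, Murru and Urani \cite{BMU} searched for candidates among square roots in 2026. The numerical evidence is nevertheless strong. In the tables of Murru and Romeo \cite{MR} and of Wang and Deng \cite{WD}, the algorithms that read only $p$-adic digits show a period for about a quarter of the square roots $\sqrt D\in\Q_p$ with $D\leq1000$. Wang and Deng argue that information about the real size of the number is needed. By using the trace they obtain periodicity for $p\leq7$. Yasutomi \cite{Yas} has a related result for $p=2$, and \cite{Rom1} is a survey.

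Our aim is to prove a statement of the kind that these tables suggest: for an algorithm that terminates on $\Q$, non-periodicity holds for a set of $D$ of positive lower density. We do not estimate the growth of the complete quotients. Instead we write one step of the algorithm as a product of two involutions, whose fixed points are the centres of symmetry of an expansion. A periodic expansion with one centre must have a second one. For our two algorithms the possible centres can be listed, and they correspond to divisors of $D$. We then show that, for a positive proportion of $D$, the expansion of $\sqrt D$ has one centre and no second centre is available.

Several ingredients are borrowed. Symmetric periods go back to Legendre and Galois; for $p$-adic versions of Galois's theorem and for symmetric $p$-adic periods see \cite{Bed,CMT}. Counting fixed points of two involutions is the idea of Zagier's proof of the two squares theorem \cite{Zag}. Akiyama and Peth\H{o} \cite{AP} used symmetric orbits in a similar way to produce periodic orbits of a discretized rotation. Our average over $D$ follows the method of Heath-Brown \cite{HB}, Fouvry and Kl\"uners \cite{FK}, and Friedlander and Iwaniec \cite{FI}.

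Section \ref{sec2} fixes the notation and states the results that we quote. In Section \ref{sec3} we define the two algorithms and prove convergence and finiteness. We then give a criterion for non-periodicity (Theorem \ref{thm_criterion}) and prove the main result on positive density (Theorem \ref{thm_main}). The same section treats a fixed $D$ with varying $p$ (Theorem \ref{thm_primes}) and all odd primes $p$ (Theorem \ref{thm_fields}). Section \ref{sec4} contains explicit examples, and Section \ref{sec5} describes what is left open.

\section{Preliminaries}\label{sec2}
Throughout, $p$ is an odd prime, $v_p$ is the $p$-adic valuation and $|\cdot|_p$ is the $p$-adic norm. We write $\|\cdot\|$ for the distance to the nearest integer and $\leg{\cdot}{\cdot}$ for the Jacobi symbol. A bar denotes conjugation in a quadratic field. The word periodic always means ultimately periodic.

Browkin's floor function sends $\alpha\in\Q_p$ to the unique element
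$$s(\alpha)\in\Z[1/p]\cap\left(-\frac p2,\frac p2\right)\quad\text{with}\quad \alpha-s(\alpha)\in p\Z_p .$$
It is an odd function, and it defines the following algorithm \cite{Br1}.
\begin{algo}\label{browkin}
Set $\alpha_0=\alpha$, $b_n=s(\alpha_n)$ and $\alpha_{n+1}=\dfrac1{\alpha_n-b_n}$. Stop if $\alpha_n=b_n$.
\end{algo}
The $b_n$ are the partial quotients and the $\alpha_n$ are the complete quotients.

Let $m>1$ be a power of $p$. For $x\in\Z_p$, let $\langle x\rangle_m$ be the integer in $(-m/2,m/2)$ congruent to $x$ modulo $m$. We call $x$ \emph{small modulo $m$} if $|\langle x\rangle_m|<m/4$, and \emph{large modulo $m$} otherwise. In the first case $\langle2x\rangle_m=2\langle x\rangle_m$, and in the second $\langle2x\rangle_m=2\langle x\rangle_m\pm m$. Hence
\begin{equation}\label{eq_small}
x\text{ is small modulo }m\iff\langle2x\rangle_m\text{ is even}.
\end{equation}
We also have $s(x/p^k)=\langle x\rangle_{p^{k+1}}/p^k$ for $k\geq0$.

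\begin{lem}\label{lem_inv}
Let $S$ and $J$ be involutions of a set, and let $\Omega$ be an orbit of the group they generate. Suppose that $\{(JS)^nz:n\geq0\}$ is finite for some $z\in\Omega$. Then $\Omega$ is finite, and the numbers of fixed points of $S$ and of $J$ in $\Omega$ have an even sum.
\end{lem}
\begin{proof}
Since $JS$ is a bijection, the given set is a cycle $C$ of $JS$, and $\Omega=C\cup SC$. Both numbers of fixed points are congruent to $|\Omega|$ modulo $2$.
\end{proof}

We quote three analytic results. Let $\tau$ be the divisor function. Put $w(n)=1/\tau(n)$ if $n$ is square-free, and $w(n)=0$ otherwise. We recall the standard bound $\sum_{n\leq T}w(n)\ll T(\log T)^{-1/2}$ for $T\geq2$.

\begin{lem}[{\cite[Lemma 15]{FK}}]\label{lem_FK}
Let $|\beta_m|,|\gamma_n|\leq1$ and $A,B\geq1$. With $m$ and $n$ running over odd square-free positive integers,
$$\sum_{m\leq A}\sum_{n\leq B}\beta_m\gamma_n\leg mn\ll AB\,(A^{-1/4}+B^{-1/4}).$$
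\end{lem}

\begin{lem}[{\cite[Lemma 1]{FI}}]\label{lem_FI}
Let $\chi$ be a non-principal character modulo $q$, and let $\gcd(d,q)=1$. For $T\geq2$ and $C>0$,
$$\sum_{n\leq T,\ \gcd(n,d)=1}w(n)\chi(n)\ll_C\tau(d)\,q\,T(\log T)^{-C}.$$
\end{lem}

\begin{lem}[\cite{DFI,Tot}]\label{lem_DFI}
Let $F\in\Z[t]$ be a quadratic polynomial that is irreducible over $\Q$, and write $\mathbf e(t)=e^{2\pi it}$. Then
$$\sum_{p\leq X}\ \sum_{\substack{t\bmod p\\ F(t)\equiv0}}\mathbf e(t/p)=o(X/\log X).$$
\end{lem}

\section{The Two Algorithms}\label{sec3}
Fix an integer $K\geq2$. If $v_p(\alpha)\geq-K$, put $s_K(\alpha)=s(\alpha)$. If $v_p(\alpha)<-K$, let $s_K(\alpha)$ be whichever of the two numbers
$$s(\alpha),\qquad s(\alpha)-p\cdot\operatorname{sign}(s(\alpha))$$
has an odd numerator. The same two candidates appear in \cite{Br2}. The function $s_K$ is odd, depends only on $\alpha$ modulo $p\Z_p$, and takes values in $\Z[1/p]\cap(-p,p)$.
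\begin{algo}\label{algB}
Set $\alpha_0=\alpha$, $b_n=s_K(\alpha_n)$ and $\alpha_{n+1}=\dfrac1{\alpha_n-b_n}$. Stop if $\alpha_n=b_n$.
\end{algo}
The second algorithm is Schneider's, with Browkin's digits in place of the non-negative ones.
\begin{algo}\label{algS}
Set $\alpha_0=\alpha$, $b_n=s(\alpha_n)$ and $\alpha_{n+1}=\dfrac{p^{\,v_p(\alpha_n-b_n)}}{\alpha_n-b_n}$. Stop if $\alpha_n=b_n$.
\end{algo}
Both algorithms are defined on all of $\Q_p$ and commute with $\alpha\mapsto-\alpha$. We treat them together. We write $\sigma$ for the floor function in use, and $\alpha_n=b_n+a_{n+1}/\alpha_{n+1}$. For $n\geq1$, Algorithm \ref{algB} has $a_n=1$ and $v_p(\alpha_n)<0$, while Algorithm \ref{algS} has $p\mid a_n$ and $v_p(\alpha_n)=0$.

\subsection{Convergence}
\begin{prop}\label{prop_conv}
For both algorithms, an infinite expansion of $\alpha$ converges to $\alpha$ in $\Q_p$.
\end{prop}
\begin{proof}
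Let $j\geq1$ and $|z-\alpha_j|_p<1$. Then $|z|_p=|\alpha_j|_p$, and so
$$\left|\frac{a_j}z-\frac{a_j}{\alpha_j}\right|_p=\frac{|a_j|_p}{|\alpha_j|_p^2}\,|z-\alpha_j|_p\leq\frac1p\,|z-\alpha_j|_p .$$
The $n$-th convergent is obtained by replacing $\alpha_n$ with $b_n$. Applying the inequality for $j=n,\dots,1$ shows that it is within $p^{-n-1}$ of $\alpha$.
\end{proof}
In particular each $\alpha_n$ is determined by the tail of the expansion. A periodic expansion therefore has only finitely many distinct complete quotients.

\subsection{Finiteness}
\begin{prop}
Both algorithms stop on every rational number.
\end{prop}
\begin{proof}
For $n\geq1$ put $k_n=-v_p(\alpha_n)$ and $\tilde b_n=p^{k_n}b_n\in\Z$. Either $|\tilde b_n|\leq(p^{k_n+1}-1)/2$, or $\tilde b_n$ is odd and $|\tilde b_n|<p^{k_n+1}$. In both cases $|\tilde b_n|\leq p^{k_n+1}-2$.

Write $\alpha_1=x_0/(p^{k_1}x_1)$ with integers $x_0,x_1$ prime to $p$. As long as the algorithm continues, $\alpha_n=x_{n-1}/(p^{k_n}x_n)$, where $x_{n+1}$ is the prime-to-$p$ part of the non-zero integer $x_{n-1}-\tilde b_nx_n$. This integer is divisible by $p^{k_n+1}$. Hence $0<|x_{n+1}|<\max(|x_{n-1}|,|x_n|)$, which cannot hold for all $n$.
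\end{proof}

\subsection{Periodicity}
Let $D$ be a non-square integer prime to $p$, with a chosen root $\sqrt D\in\Z_p$. Let $\mathcal X_D$ be the set of pairs of integers $(P,Q)$ with
$$Q>0,\qquad Q\mid P^2-D,\qquad\gcd\left(Q,\,2P,\,\frac{P^2-D}Q\right)=1,\qquad v_p(P-\sqrt D)>v_p(Q).$$
We also require $p\mid Q$ for Algorithm \ref{algB}, and $p\nmid Q$ for Algorithm \ref{algS}. For such a pair, $2P$ and $P+\sqrt D$ are $p$-adic units, so $v_p(P^2-D)=v_p(P-\sqrt D)$.

The number $\xi(P,Q)=(P+\sqrt D)/Q$ is congruent to $2\sqrt D/Q$ modulo $p\Z_p$. Its partial quotient $b=\sigma(2\sqrt D/Q)$ therefore depends only on $Q$. Define
$$S(P,Q)=(bQ-P,\,Q),\qquad J(P,Q)=(P,\,Q^*).$$
Here $Q^*=|P^2-D|/Q$ for Algorithm \ref{algB}, and $Q^*$ is the prime-to-$p$ part of this integer for Algorithm \ref{algS}.

\begin{lem}\label{lem_step}
The maps $S$ and $J$ are involutions of $\mathcal X_D$. For $z\in\mathcal X_D$, the complete quotient that follows $\xi(z)$ is $\pm\xi(JSz)$.
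\end{lem}
\begin{proof}
The assertion on $J$ is immediate from the definitions. Let $z=(P,Q)$ and $P_1=bQ-P\in\Z$. Then $P_1-\sqrt D=Q(b-\xi(z))$ has valuation greater than $v_p(Q)$. The number
$$\frac{P_1^2-D}Q=\frac{P^2-D}Q+b(bQ-2P)$$
lies in $\Z[1/p]$ and has positive valuation, so it is an integer. A prime dividing $Q$, $2P_1$ and this integer is different from $p$. It would then divide $2P$ and $(P^2-D)/Q$, which is impossible. Thus $Sz\in\mathcal X_D$, and $S^2z=z$ because $b$ depends only on $Q$. The last assertion follows from
$$\frac1{\xi(z)-b}=\frac Q{\sqrt D-P_1}=\frac{P_1+\sqrt D}{(D-P_1^2)/Q}.\qedhere$$
\end{proof}

Put $\Lambda(\xi)=\Z[1/p]+\Z[1/p]\,\xi$. We call $z\in\mathcal X_D$ \emph{principal} if $\Lambda(\xi(z))=\eta\Lambda(\sqrt D)$ for some $\eta\in\Q(\sqrt D)^\times$. Consecutive complete quotients satisfy $\Lambda(\alpha_{n+1})=\alpha_{n+1}\Lambda(\alpha_n)$, and $\xi(Sz)=b-\overline{\xi(z)}$. Hence the set of principal pairs is stable under $JS$ and $S$, and so also under $J$.

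We call a principal pair a \emph{centre} if it is fixed by $S$ or by $J$. A pair fixed by both is counted twice.

\begin{prop}\label{prop_parity}
If the number of centres in $\mathcal X_D$ is finite and odd, then $\xi(z)$ has a non-periodic expansion for at least one centre $z$.
\end{prop}
\begin{proof}
Some orbit of $\langle S,J\rangle$ contains an odd number of centres. Let $z$ be one of them. By Lemma \ref{lem_inv}, the pairs $(JS)^nz$ with $n\geq0$ form an infinite set. By Lemma \ref{lem_step}, $\xi(z)$ has infinitely many distinct complete quotients.
\end{proof}

We now list the fixed points. Put
$$\mathcal M=\{p^2,p^3,\dots,p^{K+1}\}\ \text{ for Algorithm \ref{algB}},\qquad\mathcal M=\{p\}\ \text{ for Algorithm \ref{algS}}.$$
A positive divisor $d$ of $D$ is \emph{unitary} if $\gcd(d,D/d)=1$.

\begin{lem}\label{lem_centres}
Let $D\equiv1\pmod4$.
\begin{enumerate}
\item[(1)] The fixed points of $S$ correspond bijectively to the couples $(d,m)$ such that $d$ is a unitary divisor of $D$, $m\in\mathcal M$, and $\sqrt D/d$ is small modulo $m$. The fixed point $z$ attached to $(d,m)$ has $Q=dm/p$, and $\xi(z)$ and $\sqrt D/Q$ are followed by the same complete quotient.
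\item[(2)] This fixed point is principal if $d=1$ or $d=|D|$. Whenever it is principal, there are $t_1,t_2\in\Z[1/p]$ and $j\in\Z$ with
\begin{equation}\label{eq_conic}
d\,t_1^2-(D/d)\,t_2^2=\pm p^j,
\end{equation}
such that $\eta/\bar\eta$ is a unit of $\Z[1/p][\sqrt D]$ for $\eta=dt_1+t_2\sqrt D$.
\item[(3)] The map $J$ has no fixed point under the following condition:
\begin{equation}\label{eq_J}
\begin{gathered}
D\text{ has a prime factor }q\equiv3\ (\mathrm{mod}\ 4)\text{ with }\leg qp=1,\\
\text{or else }D<0\text{ and }p\equiv1\ (\mathrm{mod}\ 4).
\end{gathered}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q=p^kd$ with $p\nmid d$, and put $\tilde b=p^kb\in\Z$.

(1) A pair is fixed by $S$ if and only if $2P=\tilde bd$. In that case $d\mid2P$, so $d$ is prime to $(P^2-D)/Q$. If $d$ were even, then $P$ would be odd, $d\equiv2\pmod4$ and $4\mid P^2-D$, so $(P^2-D)/Q$ would be even. Hence $d$ is odd, $\tilde b$ is even and $d\mid P$. It follows that $d$ is a unitary divisor of $D$.

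For Algorithm \ref{algB}, the evenness of $\tilde b$ forces $k\leq K$. So for both algorithms $m=p^{k+1}$ lies in $\mathcal M$ and $\tilde b=\langle2\sqrt D/d\rangle_m$. By \eqref{eq_small}, $\sqrt D/d$ is small modulo $m$.

Conversely, given such a couple, take $Q=dm/p$. Then $\tilde b$ is even, and $P=\tilde bd/2$ is a multiple of $d$ with $v_p(P-\sqrt D)>v_p(Q)$. Since $d$ is unitary, $(P,Q)\in\mathcal X_D$. Finally, $b/2=\sigma(\sqrt D/Q)$ and $\xi(z)-b=\sqrt D/Q-b/2$.

(2) We have $d\Lambda(\xi(z))=\Z[1/p]\,d+\Z[1/p]\sqrt D$. This module is $\Lambda(\sqrt D)$ for $d=1$, and it is $\sqrt D\,\Lambda(\sqrt D)$ for $d=|D|$. Suppose that it equals $\eta\Lambda(\sqrt D)$. Then $\eta=dt_1+t_2\sqrt D$ with $t_1,t_2\in\Z[1/p]$. Comparing determinants gives $\eta\bar\eta=\pm p^jd$, which is \eqref{eq_conic}. The module is stable under conjugation, so $\eta/\bar\eta$ is a unit.

(3) A fixed point of $J$ satisfies $|D-P^2|=p^jd^2$ for some $j\geq1$, and $\gcd(d,2P)=1$. So $d$ is odd, $P$ is even and $D-P^2\equiv1\pmod4$. This determines the sign:
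$$D-P^2=(p^*)^jd^2,\qquad p^*=(-1)^{(p-1)/2}p .$$
This is impossible if $D<0$ and $p^*>0$. If $q$ is as in \eqref{eq_J}, then $q\nmid d$, since otherwise $q\mid P$. As $\leg{p^*}q=\leg qp=1$, the number $-P^2$ is a non-zero square modulo $q$. This contradicts $q\equiv3\pmod4$.
\end{proof}

\begin{thm}\label{thm_criterion}
Let $D\equiv1\pmod4$ satisfy \eqref{eq_J}. Consider the couples $(d,m)$ of Lemma \ref{lem_centres} whose fixed point is principal.
\begin{enumerate}
\item[(1)] If $(|D|,p^{K+1})$ is the only such couple for Algorithm \ref{algB}, then this algorithm gives a non-periodic expansion of $p^K\sqrt D$.
\item[(2)] If $(1,p)$ is the only such couple for Algorithm \ref{algS}, then this algorithm gives a non-periodic expansion of $\sqrt D$. This is the case if $\sqrt D$ is small modulo $p$ and $\sqrt D/d$ is large modulo $p$ for every unitary divisor $d>1$.
\end{enumerate}
\end{thm}
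\begin{proof}
There is exactly one centre $(P,Q)$. By Proposition \ref{prop_parity} and Lemma \ref{lem_centres}, $\sqrt D/Q$ is not periodic. In case (2) we have $Q=1$. In case (1), $\sqrt D/Q=\pm1/(p^K\sqrt D)$, which up to sign is the complete quotient following $p^K\sqrt D$.
\end{proof}

\subsection{Density}
For $\varepsilon=\pm1$, let $\mathcal N_\varepsilon(X)$ be the number of non-square integers $D$ with $0<\varepsilon D\leq X$ such that $\sqrt D$ lies in $\Q_p$ and has a non-periodic expansion. The choice of the root does not matter. The following is our main result.

\begin{thm}\label{thm_main}
We have $\liminf\limits_{X\to\infty}\mathcal N_\varepsilon(X)/X>0$ in each of the following cases:
\begin{enumerate}
\item[(1)] Algorithm \ref{algB}, for every $p\geq5$, every $K\geq2$ and both signs $\varepsilon$;
\item[(2)] Algorithm \ref{algS}, for every $p\geq11$ and $\varepsilon=-1$;
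\item[(3)] Algorithm \ref{algS}, for every sufficiently large $p$ and $\varepsilon=1$.
\end{enumerate}
\end{thm}

A typical $D$ has many divisors, so $S$ has many fixed points. We shall use \eqref{eq_conic} to show that few of them are principal. We give $D$ a square factor, which imposes extra local conditions on \eqref{eq_conic}, and we control the remaining divisors by a congruence on $D$.

The next lemma provides this congruence. Put $m_0=\max\mathcal M$. Let $r=1$ if $\varepsilon=-1$, and $r=2$ if $\varepsilon=1$.

\begin{lem}\label{lem_residues}
In each case of Theorem \ref{thm_main} there are $x,\lambda\in\Z_p^\times$ with the following property. The numbers $(x\lambda^{-2j})^{\pm1}$, $0\leq j\leq r$, are large modulo every $m\in\mathcal M$, with the single exception that $x$ is small modulo $m_0$.
\end{lem}
\begin{proof}
Let $\theta_m(x)=\langle x\rangle_m/m\in\mathbb R/\Z$. This is additive in $x$, and $x$ is small modulo $m$ exactly when $\|\theta_m(x)\|<1/4$. For $p\geq5$,
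$$\theta_m(3/2)=\frac12+\frac3{2m},\qquad\theta_m(2/3)=\pm\frac13+\frac2{3m},$$
with the sign depending on $m$. So $3/2$ and $2/3$ are large whenever $m\geq11$.

(1) It suffices to treat $r=2$. Choose an integer $a$ with
$$\|9a/p\|<\frac14,\qquad t:=\|4a/p\|\in\left[\frac19,\frac13\right].$$
For $p=5$ take $a=1$. For $p\geq7$ any $a$ with $5/12<a/p<17/36$ will do. Such an $a$ is $(p-1)/2$ if $p\leq17$, and one exists for $p\geq19$ because the interval has length $1/18$.

Put $x=2/3+4ap^K$. Since $3x/2\equiv1\pmod p$, there is $\lambda\in\Z_p^\times$ with $\lambda^2=3x/2$. Modulo $m_0=p^{K+1}$,
$$x\lambda^{-2j}\equiv\frac23+4a(1-j)p^K,\qquad(x\lambda^{-2j})^{-1}\equiv\frac32-9a(1-j)p^K .$$
Modulo the smaller elements of $\mathcal M$ these numbers reduce to $2/3$ and $3/2$, so they are large.

Now consider the modulus $m_0\geq125$. After replacing $a$ by $-a$ if necessary, the values $\theta_{m_0}(x\lambda^{-2j})$ for $j=0,1,2$ are within $2/375$ of $\pm(1/3-t)$, $\pm1/3$ and $\pm(1/3+t)$. So the first number is small and the other two are large. The three inverses are large because $\|9a/p\|\leq1/4-1/(4p)$ and $3/(2m_0)<1/(4p)$.

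(2) If $p\equiv3\pmod4$ or $p=13$, take $x=2$ and $\lambda^2=\pm4/3$, with a sign that gives a square. Then $2$ is small, while $1/2$, $3/2$ and $2/3$ are large. If $p\equiv1\pmod4$ and $p\geq17$, take $x=3$ and $\lambda=3/2$. Then $3$ is small. The residues of $1/3$ and $4/3$ have absolute value at least $(p-4)/3>p/4$, and $\langle3/4\rangle_p=(p+3)/4$.

(3) By Weil's bound for Kloosterman sums, the points $(z/p,z'/p)$ with $16zz'\equiv1\pmod p$ become equidistributed in $(\mathbb R/\Z)^2$ as $p\to\infty$. So for large $p$ one of them satisfies
$$\frac13-\frac1{48}<\frac zp<\frac13-\frac1{192},\qquad\frac13<\frac{z'}p<\frac13+\frac1{48}.$$
Then $16z$ is small, and $4z$, $z$, $z'$, $4z'$, $16z'$ are large. Take $x=16z$ and $\lambda=2$.
\end{proof}

The next two lemmas bound the number of divisors that pass the local conditions.

\begin{lem}\label{lem_osc}
Fix a positive multiple $M$ of $4$ and a function $\Phi$ on $((\Z/M\Z)^\times)^4$ with $|\Phi|\leq1$. Then
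$$\sum\Phi(a_1,a_2,a_3,a_4)\,w(a_1a_2a_3a_4)\leg{a_1}{a_2}\leg{a_3}{a_4}=o(X).$$
The sum is over positive integers prime to $M$ with $a_1a_2a_3a_4\leq X$, such that $\min(a_1,a_2)>1$ or $\min(a_3,a_4)>1$.
\end{lem}
\begin{proof}
Put $L=\log X$, $Y=\exp(L^{1/10})$ and $Z=L^{40}$, with $X$ so large that $Z<Y$. Call a pair \emph{trivial} if one of its entries is $1$. Call a non-trivial pair \emph{long} if one of its entries exceeds $Y$, and \emph{short} otherwise.

Fix $a_3,a_4$ and put $T=X/(a_3a_4)$. We claim that
\begin{equation}\label{eq_long}
\sum\Phi(a_1,a_2,a_3,a_4)\,w(a_1)w(a_2)\leg{a_1}{a_2}\ll\tau(a_3a_4)\,TL^{-4},
\end{equation}
where the sum is over long pairs with $a_1a_2\leq T$ and entries prime to $Ma_3a_4$. The symbol vanishes unless $a_1$ and $a_2$ are coprime. We may fix the classes of $a_1$ and $a_2$ modulo $M$. Then $\Phi$ is constant, and by quadratic reciprocity the two variables play the same role.

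First let $1<a_2\leq Z$, so that $a_1>Y$. We detect the class of $a_1$ with characters $\psi$ modulo $M$. As $a_2>1$ is square-free and prime to $M$, each $\psi(\cdot)\leg{\cdot}{a_2}$ is non-principal modulo $Ma_2$. By Lemma \ref{lem_FI} with $C=440$, these terms contribute $\ll\tau(a_3a_4)ZT(\log Y)^{-440}=\tau(a_3a_4)TL^{-4}$. The same holds for $1<a_1\leq Z$.

Next let $a_1,a_2>Z$. Cover the range of $a_1$ by $O(L^6)$ disjoint intervals $(A,(1+L^{-5})A]$ with $A\geq Z$. In each of them replace the condition $a_1a_2\leq T$ by $a_2\leq T/A$. This adds only pairs with $T<a_1a_2\leq(1+L^{-5})T$ and $a_2>Z$, and there are $O(TL^{-4})$ of these. The condition $\max(a_1,a_2)>Y$ splits the region into two product sets. By Lemma \ref{lem_FK}, each interval contributes $\ll TZ^{-1/4}=TL^{-10}$. This proves \eqref{eq_long}.

Multiplying \eqref{eq_long} by $w(a_3a_4)$ and summing over any set of pairs $(a_3,a_4)$ gives $O(XL^{-2})$. By symmetry, the terms with at least one long pair contribute $o(X)$. There are at most $Y^4$ terms with two short pairs. The terms with one short pair and one trivial pair contribute
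$$\ll\sum_{a_1,a_2\leq Y}\ \sum_{n\leq X/(a_1a_2)}w(n)\ll XL^{-1/2}(\log Y)^2=XL^{-3/10}.\qedhere$$
\end{proof}

Let $\ell_1,\dots,\ell_4$ be distinct odd primes different from $p$. Put $M=4m_0\ell_1\ell_2\ell_3\ell_4$, and let $n_0$ be prime to $M$. Let $\mathcal A(X)$ be the set of square-free positive integers $n\leq X$ with $n\equiv n_0\pmod M$, so that $|\mathcal A(X)|\gg X$ for large $X$. We call $n\in\mathcal A(X)$ \emph{exceptional} if there are $c\in\{\pm1,\pm p\}$ and a factorization $n=uv$ with $u,v>1$ such that
\begin{equation}\label{eq_exc}
\leg{cu}q=1\ \text{ for }q\mid v,\qquad\leg{-\varepsilon cv}q=1\ \text{ for }q\mid u,\qquad\leg{cu}{\ell_i}=1\ \text{ for }1\leq i\leq4,
\end{equation}
where $q$ runs over primes.

\begin{lem}\label{lem_count}
At most $(1/2+o(1))|\mathcal A(X)|$ elements of $\mathcal A(X)$ are exceptional.
\end{lem}
\begin{proof}
Fix $c$. Let $\Sigma$ be the sum of $w(uv)$ over all positive $u,v$ such that $uv\in\mathcal A(X)$ and the third condition of \eqref{eq_exc} holds. We first show that
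\begin{equation}\label{eq_sigma}
\Sigma=(1/16+o(1))|\mathcal A(X)|.
\end{equation}
For characters $\psi_1,\psi_2$ modulo $M$,
$$\sum_{uv\leq X}w(uv)\psi_1(u)\psi_2(v)=\sum_{\substack{n\leq X\\ n\text{ square-free}}}\ \prod_{q\mid n}\frac{\psi_1(q)+\psi_2(q)}2 .$$
If $\psi_1\neq\psi_2$, the factors have a constant absolute value less than $1$ on some reduced residue class. For any fixed bound, almost all integers have more prime factors than this in that class, so the sum is $o(X)$. If $\psi_1=\psi_2$ is non-principal, the sum is $o(X)$ because square-free integers are equidistributed in the reduced classes. Hence $(u,v)$, weighted by $w(uv)$, is equidistributed in $((\Z/M\Z)^\times)^2$. This gives \eqref{eq_sigma}.

The indicator function of the first two conditions of \eqref{eq_exc} is
$$w(uv)\sum_{\substack{u=u_0u_1\\ v=v_0v_1}}\leg{cu}{v_1}\leg{-\varepsilon cv}{u_1}
=w(uv)\sum_{\substack{u=u_0u_1\\ v=v_0v_1}}\phi(u_1,v_1)\leg{u_0}{v_1}\leg{v_0}{u_1},$$
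where $\phi(u_1,v_1)=\leg c{v_1}\leg{-\varepsilon c}{u_1}\leg{u_1}{v_1}\leg{v_1}{u_1}$. By reciprocity, $\phi$ is a sign that depends only on $u_1$ and $v_1$ modulo $4p$.

Sum this expression over all $u,v>1$ that occur in $\Sigma$. A term with $\min(u_0,v_1)>1$ or $\min(v_0,u_1)>1$ satisfies $u,v>1$ automatically. By Lemma \ref{lem_osc}, these terms contribute $o(X)$. Since $u,v>1$, every other term has $u_0=v_0=1$ or $u_1=v_1=1$. Each of these two families contributes at most $\Sigma$ in absolute value.

So for each of the four values of $c$, at most $(1/8+o(1))|\mathcal A(X)|$ pairs $(u,v)$ satisfy \eqref{eq_exc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $x$ and $\lambda$ from Lemma \ref{lem_residues}. Put $e=-1$ for Algorithm \ref{algB} and $e=1$ for Algorithm \ref{algS}. Choose the primes $\ell_1,\dots,\ell_4$ congruent to $\lambda^e$ modulo $m_0$. Choose $n_0$ such that
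$$\varepsilon n_0\equiv1\pmod4,\qquad\varepsilon n_0\equiv(x\lambda^{-r})^{2e}\pmod{m_0},\qquad\leg{-\varepsilon n_0}{\ell_i}=1\quad(1\leq i\leq4).$$
Let $n\in\mathcal A(X)$ be non-exceptional and greater than $3$, with a prime factor $q\equiv3\pmod4$ such that $\leg qp=1$. Almost all integers have such a factor. By Lemma \ref{lem_count} there are $\gg X$ such $n$. We attach to each of them a non-periodic square root.

\emph{Choice of $D$.} Let $E=\Q(\sqrt{\varepsilon n})$, and let $U$ be the group of units of norm $1$ in $\mathcal O_E[1/p]$. The prime $p$ splits in $E$. By the $S$-unit theorem, $U/\{\pm1\}$ is free of rank $r$.

Let $G$ be the quotient of $\Q^\times$ by the subgroup generated by the squares and $-\varepsilon n$. By Hilbert's Theorem 90, each element of $U$ has the form $\eta/\bar\eta$, with $\eta\in E^\times$ unique up to a rational factor. So $\eta/\bar\eta\mapsto\eta\bar\eta$ defines a homomorphism $U\to G$. It kills $-1$, as we see by taking $\eta=\sqrt{\varepsilon n}$.

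Let $W$ be the group of those elements of its image that are represented by some $cu$ with $c\in\{\pm1,\pm p\}$ and $u\mid n$. Then $W$ is a vector space over $\mathbb F_2$ of dimension at most $r$. The four symbols $\leg{\cdot}{\ell_i}$ define characters of $W$, because $\leg{-\varepsilon n}{\ell_i}=1$. Some $r$ of them have the same common kernel as all four. Let $f$ be the product of the corresponding $r$ primes, and put
$$D=\varepsilon f^2n .$$
Then $D\equiv1\pmod4$ and \eqref{eq_J} holds. We can choose the root so that $\sqrt D\equiv x^e\pmod{m_0}$.

\emph{The centres.} Suppose that the fixed point attached to $(d,m)$ is principal. Write $d=g^2u$ with $g\mid f$ and $n=uv$. Let $c\in\{\pm1,\pm p\}$ represent the right-hand side of \eqref{eq_conic} modulo squares. By Lemma \ref{lem_centres}(2), the class of $cu$ lies in $W$. Reducing \eqref{eq_conic} modulo the primes dividing $D$ gives
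$$\leg{cu}q=1\ \text{ for }q\mid vf/g,\qquad\leg{-\varepsilon cv}q=1\ \text{ for }q\mid ug .$$
Since $\leg{-\varepsilon uv}{\ell_i}=1$, it follows that $\leg{cu}{\ell_i}=1$ for every $\ell_i\mid f$. By the choice of $f$, this holds for all four primes. Thus \eqref{eq_exc} is satisfied. As $n$ is not exceptional, $u=1$ or $u=n$.

Therefore $d=h^2$ or $d=|D|/h^2$, where $h$ is a product of $j$ prime factors of $f$ and $0\leq j\leq r$. In these two cases, respectively,
$$\sqrt D/d\equiv(x\lambda^{-2j})^{e}\quad\text{or}\quad\sqrt D/d\equiv\pm(x\lambda^{-2j})^{-e}\pmod{m_0}.$$
By Lemma \ref{lem_residues}, exactly one of these couples $(d,m)$ has $\sqrt D/d$ small modulo $m$. It is $(|D|,m_0)$ if $e=-1$, and $(1,m_0)$ if $e=1$. Its fixed point is principal by Lemma \ref{lem_centres}(2).

\emph{Conclusion.} By Theorem \ref{thm_criterion}, the square root of $p^{2K}D$ is not periodic for Algorithm \ref{algB}, and the square root of $D$ is not periodic for Algorithm \ref{algS}. These integers have sign $\varepsilon$ and square-free part $\varepsilon n$, so they are distinct for distinct $n$. Their absolute values are at most a fixed multiple of $X$. The theorem follows.
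\end{proof}

We can also fix $D$ and vary the prime.

\begin{thm}\label{thm_primes}
Let $D\equiv1\pmod4$ be a non-square that is negative or has a prime factor congruent to $3$ modulo $4$. For a set of primes $p$ of positive lower density, $\sqrt D$ lies in $\Q_p$ and Algorithm \ref{algS} gives a non-periodic expansion of it.
\end{thm}
\begin{proof}
Put $R=4|D|$. For a prime $p\equiv1\pmod R$, we have $\sqrt D\in\Z_p$ and \eqref{eq_J} holds. Let $\nu$ run over the roots of $D\nu^2\equiv1\pmod p$, which are the residues of $\pm\sqrt D/|D|$. We claim that the points $\nu/p$, for $p\equiv1\pmod R$, are equidistributed modulo $1$.

For integers $a$ and $h\neq0$, apply Lemma \ref{lem_DFI} to $F(t)=(Rt+a)^2-16h^2D$. Modulo a large prime $p$, its roots are $h\nu-aR'$, where $RR'\equiv1\pmod p$. If $pp'\equiv1\pmod R$, then $R'/p+p'/R\equiv1/(Rp)\pmod1$. Hence
$$\sum_{p\leq X,\ p\nmid R}\mathbf e(ap'/R)\sum_\nu\mathbf e(h\nu/p)=o(X/\log X).$$
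Multiplying by $\mathbf e(-a/R)$ and averaging over $a$ modulo $R$ restricts the sum to $p\equiv1\pmod R$. The claim follows from Weyl's criterion.

So a positive proportion of these primes have a root with $\nu/p\equiv1/2+t/|D|\pmod1$ and $1/4<t<3/4$. Choose $\sqrt D\equiv|D|\nu\pmod p$. For each positive divisor $d$ of $D$, the integer $|D|/d$ is odd, so $\langle\sqrt D/d\rangle_p/p\equiv1/2+t/d\pmod1$. Thus $\sqrt D/d$ is small for $d=1$ and large for $d\geq3$. Theorem \ref{thm_criterion} applies.
\end{proof}

\subsection{All odd primes}
Theorem \ref{thm_main} does not cover Algorithm \ref{algS} for $p=3,5,7$. To reach every odd prime we take $D$ even and allow a fixed point of $J$. This subsection concerns Algorithm \ref{algS} only.

\begin{lem}\label{lem_even}
Let $N$ be a positive even integer prime to $p$, with $y=\sqrt{-N}\in\Z_p$. Suppose that $t_1^2+Nt_2^2$ is a power of $p$ for some odd integers $t_1,t_2$. For $D=-4N$ and $\sqrt D=2y$, the centres are exactly the following:
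\begin{itemize}
\item one fixed point of $S$ with $Q=4N$;
\item one fixed point of $S$ with $Q=1$, if $s(4y)$ is even;
\item one fixed point of $S$ with $Q=4$, if $s(y)$ is odd;
\item one fixed point of $J$, if $y\equiv\pm1\pmod p$.
\end{itemize}
\end{lem}
\begin{proof}
A pair $(P,Q)\in\mathcal X_D$ gives a primitive positive definite form $(Q,2P,(P^2-D)/Q)$ and a corresponding invertible ideal $\mathfrak a=Q\Z+(P+\sqrt D)\Z$ of $\Z[\sqrt D]$. The prime $\mathfrak p=p\Z+(P+\sqrt D)\Z$ does not depend on the pair. Let $H$ be the cyclic subgroup of the class group generated by $\mathfrak p$. The pair is principal if and only if the class of $\mathfrak a$ lies in $H$.

Consider the forms
$$F_0=X^2+4NY^2,\qquad F_1=(X-Y)^2+N(X+Y)^2 .$$
Their only proper automorphs are $\pm1$. The improper automorphs of $F_0$ are therefore $(X,Y)\mapsto\pm(X,-Y)$. They are congruent to the identity modulo $2$, and $F_0$ takes the values $1$ and $4N$ on their primitive eigenvectors. The improper automorphs of $F_1$ are $(X,Y)\mapsto\pm(Y,X)$. They are not congruent to the identity modulo $2$, and $F_1$ takes the values $4$ and $4N$ on their primitive eigenvectors. In particular the class of $F_1$ has order $2$.

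The form $F_1$ is equivalent to $(4,4,N+1)$, which corresponds to the ideal $4\Z+(2+\sqrt D)\Z$ of norm $4$. This ideal contains $2t_1+t_2\sqrt D$, whose norm is $4$ times a power of $p$. So the class of $F_1$ lies in $H$. Hence $H$ has even order, and its elements of order at most $2$ are the classes of $F_0$ and $F_1$.

Let $(P,Q)$ be principal and fixed by $S$, so that $2P=bQ$ with $b=s(4y/Q)$. Its form has the improper automorph $(X,Y)\mapsto(X+bY,-Y)$, so it is equivalent to $F_0$ or $F_1$. This automorph fixes the vector $(1,0)$, on which the form takes the value $Q$. Therefore either $b$ is even and $Q\in\{1,4N\}$, or $b$ is odd and $Q\in\{4,4N\}$. Conversely, in these four cases $(bQ/2,Q)$ lies in $\mathcal X_D$. Its form is equivalent to $(1,0,4N)$, $(4N,0,1)$, $(4,4,N+1)$ or $(4N,4N,N+1)$, and hence to $F_0$ or $F_1$. This gives the first three items.

Let $(P,Q)$ be principal and fixed by $J$, so that $P^2-D=p^kQ^2$ with $k\geq1$. Then $\mathfrak a^2\mathfrak p^k=(P+\sqrt D)$. Since $\mathfrak p$ generates a group of even order containing the class of $\mathfrak a$, the exponent $k$ is even. The ideal $\mathfrak a\mathfrak p^{k/2}$ corresponds to the form $(A,2P,A)$ with $A=p^{k/2}Q$. This form has an automorph that exchanges the two basis vectors, so it is equivalent to $F_1$.

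The vectors $(X,Y)$ and $\pm(Y,X)$ form a basis of $\Z^2$ only if $X^2-Y^2=\pm1$. Hence $A=N+1$ and $P=\pm(N-1)$. In particular $p\mid N+1$, that is, $y\equiv\pm1\pmod p$. Conversely, suppose that $p\mid N+1$. Exactly one of $P=\pm(N-1)$ is congruent to $\sqrt D$ modulo $p$. Taking for $Q$ the prime-to-$p$ part of $N+1$ gives a principal pair fixed by $J$.
\end{proof}

\begin{thm}\label{thm_fields}
Let $p$ be any odd prime and let $E$ be any imaginary quadratic subfield of $\Q_p$. Then Algorithm \ref{algS} gives non-periodic expansions for infinitely many elements of $E$, no two of which have a complete quotient in common.
\end{thm}
\begin{proof}
The number of centres in Lemma \ref{lem_even} depends only on $y$ modulo $p$. Sum this number over $y=1,\dots,(p-1)/2$. The first item contributes $(p-1)/2$. The second and third together contribute $(p-1)/2$, because multiplication by $4$ permutes the non-zero residues up to sign. The fourth contributes $1$. The total is $p$, so the number of centres is odd for some residue $y_0$.

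Choose a positive integer $n$ with $E=\Q(\sqrt{-n})$ and $\sqrt{-n}\equiv y_0\pmod p$. Some power of a prime of $\Z[2\sqrt{-n}]$ above $p$ is principal. Its generator $\pi=c_1+c_2\sqrt{-n}$ has norm a power of $p$. Here $c_1$ is odd, and $c_2$ is even and non-zero. Squaring keeps the first coordinate odd and raises the $2$-adic valuation of the second by one. So for every large $t$, some power of $\pi$ has the form $t_1+t_22^t\sqrt{-n}$ with $t_1,t_2$ odd.

Take $t$ large and divisible by $p-1$. Then Lemma \ref{lem_even} applies to $N=4^tn$ with $y\equiv y_0\pmod p$. By Proposition \ref{prop_parity}, we obtain a non-periodic element of $E$. All its complete quotients have discriminant $-16N$, so different values of $t$ give no common complete quotient.
\end{proof}

\section{Computational Results}\label{sec4}
The criteria above need only a few residues, and the examples in this section can be checked by hand.

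\begin{eg}
In each row of Table \ref{table1}, $\sqrt D$ is small modulo $p$ and $\sqrt D/d$ is large for every divisor $d>1$. By Theorem \ref{thm_criterion}, Algorithm \ref{algS} gives a non-periodic expansion of $\sqrt D$.
\begin{table}[htbp]\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline $p$ & $D$ & $s(\sqrt D)$ & divisors $d>1$ & $s(\sqrt D/d)$ & reason for \eqref{eq_J}\\
\hline $11$ & $213$ & $2$ & $3,\ 71,\ 213$ & $-3,\ -4,\ -5$ & $q=3$\\
\hline $11$ & $-51$ & $2$ & $3,\ 17,\ 51$ & $-3,\ 4,\ 5$ & $q=3$\\
\hline $13$ & $69$ & $2$ & $3,\ 23,\ 69$ & $5,\ -5,\ -6$ & $q=3$\\
\hline $13$ & $-43$ & $3$ & $43$ & $4$ & $D<0$, $p\equiv1\pmod4$\\
\hline $73$ & $-3$ & $17$ & $3$ & $30$ & $D<0$, $p\equiv1\pmod4$\\
\hline
\end{tabular}
\caption{Non-periodic square roots}\label{table1}
\end{table}

Condition \eqref{eq_J} cannot be dropped. For $p=11$ and $D=-7$, the root $\sqrt D\equiv2$ is small and $\sqrt D/7\equiv5$ is large. However, $(2,1)$ is fixed by $J$, and the partial quotients are $2,-4,4,-4,4,\dots$, with all numerators equal to $11$.
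\end{eg}

\begin{eg}
Take Algorithm \ref{algB} with $p=5$ and $K=2$, and let $D=-479$. Modulo $125$ we have $\sqrt D\equiv39$ and $\sqrt D/479\equiv16$. Modulo $25$ these residues become $-11$ and $-9$. Only the residue $16$ modulo $125$ is small. As $479$ is prime, Theorem \ref{thm_criterion} shows that $25\sqrt{-479}$ is not periodic.
\end{eg}

\begin{eg}
Take Algorithm \ref{algS} with $p=3$. Since $1+8=3^2$, Lemma \ref{lem_even} applies to $N=8$. With $D=-32$ and $\sqrt D\equiv2\pmod3$, there are three centres. The pairs $(2,4)$ and $(-16,32)$ are fixed by $S$, and $(-7,1)$ is fixed by $J$. Iterating $JS$ from the first one gives
\begin{gather*}
(2,4),\ (2,1),\ (-1,11),\ (-10,4),\ (14,19),\ (5,1),\ (-4,16),\\
(20,1),\ (-19,131),\ (-112,32),\ (80,67),\ (-13,1),\ (14,76),\ (62,17),\\
(-79,41),\ (38,4),\ (-34,11),\ (23,17),\ (-40,32),\ (8,1),\ (-7,1).
\end{gather*}
These pairs and their images under $S$ form a finite orbit, which contains two of the centres. So the third centre $(-16,32)$ has a non-periodic expansion. It is followed by $(-16,1)$. After a change of sign, we conclude that $16+4\sqrt{-2}$, with $\sqrt{-2}\equiv1\pmod3$, is not periodic.
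\end{eg}

\section{Conclusions}\label{sec5}
Algorithms \ref{algB} and \ref{algS} are defined on all of $\Q_p$, converge, and stop on every rational number. We have proved that they give non-periodic expansions for a positive proportion of square roots of integers, for $p\geq5$ and $p\geq11$ respectively. For Algorithm \ref{algS}, Lagrange's Theorem fails for every odd prime, in every imaginary quadratic subfield of $\Q_p$.

These results fall short of what the experiments suggest in two ways. First, we expect almost all square roots to be non-periodic, whereas our argument sees only expansions with a centre of symmetry. Second, we do not treat Browkin's Algorithm \ref{browkin} itself, which is the limit of Algorithm \ref{algB} as $K\to\infty$. In that limit $\mathcal M$ is infinite, a second centre may occur at any valuation, and the parity count is lost. Accordingly, the lower bound that we obtain for the density tends to $0$ as $K$ grows. Proving that a square root is non-periodic for Algorithm \ref{browkin} appears to need a further idea.

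\end{document}
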